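# Noise-Induced Terms in Reparametrization-Invariant Growth Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the macroscopic motion of a surface that obeys a fourth-order reparametrization-invariant growth equation with a noise of short correlation length. As this length tends to zero, the random surface is proved to converge, at a polynomial rate, to a deterministic geometric flow. The result holds in every dimension and allows overhangs. The limiting law is not the deterministic part of the original equation. It contains an additional surface current, which depends only on the one-point covariance of the noise, and its nonlinear curvature terms are replaced by explicit Gaussian averages. Hence equations with the same small-gradient truncation can behave differently on large scales. Surface diffusion under a collimated beam is unstable, while under an isotropic vapor it is not. For a beam in substrate dimension at most three, we also follow the instability from a flat initial state over logarithmically long times.

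## I. Introduction

Continuum models of growth are usually written for a height function and truncated at low order in its slope. Marsili, Maritan, Toigo and Banavar (1996), referred to below as MMTB, put these models on a geometric footing. They associated a reparametrization-invariant (R-invariant) term with each growth mechanism and each kind of noise. They then identified the corresponding height equations by expanding the terms one at a time.

That last step is formal, and it treats drift and noise separately. MMTB cautioned that the geometric factors in the noise might change the scaling behavior, and that absent terms might be generated dynamically. They did not determine which equation governs the surface on large scales.

We answer this question, in the weak-noise limit, for equations whose leading term is surface diffusion or bending. Theorem 1 gives the coarse-grained law in R-invariant form and proves convergence to it. If $\Gamma$ is the one-point covariance matrix of the random force and $\hat n$ is the normal, the noise always produces the surface current

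$$\vec{\mathcal J}_\Gamma=\tfrac12\left[\Gamma\hat n-(\hat n\cdot\Gamma\hat n)\,\hat n\right].\tag{1}$$

MMTB found four mechanisms for a Laplacian term in the height equation. Equation (1) is a fifth, and it can have either sign. Theorem 2 shows that it also controls the fluctuations of a film grown on a flat substrate.

Section II reviews earlier work. Section III states the results, derives the new term and treats examples. Section IV discusses their scope. The estimates that complete the proofs are in the appendices.

## II. Previous approaches

For surface diffusion with deposition noise, the small-gradient expansion gives

$$\partial_t h=-\mu\Delta_0^2h+\eta,\tag{2}$$

where $\Delta_0$ is the Laplacian of the $D$-dimensional substrate. The same equation results for a beam and for a vapor. Later geometric derivations, such as those of Escudero (2008) and Escudero and Korutcheva (2012), keep further nonlinear terms but still truncate formally.

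The closest physical precedent is due to Golubović and Karunasiri (1991). They proposed that deposition noise, acting through the nonlinearities of surface diffusion, causes a spinodal-type instability of the slope. Related numerical and renormalization group studies are those of Siegert and Plischke (1992) and Sun and Plischke (1993). The idea of a noise-induced instability belongs to this literature, and our perpendicular-beam example is a rigorous form of it.

Rigorous work has mostly concerned other equations. Hairer and Quastel (2018) and Kong, Wang and Xu (2024) derive the Kardar–Parisi–Zhang (KPZ) equation from semilinear height models. Xu and Zhou (2026) construct second-order stochastic curvature flows locally in time, for a fixed smooth noise.

In fluid dynamics, Galeati (2020) and Flandoli, Galeati and Luo (2021) showed that small-scale transport noise leaves behind its Itô correction. We use this idea, but it cannot be applied directly. For a moving surface the Itô correction depends on the parametrization. For a perpendicular beam it vanishes in the height variable, although the current (1) does not.

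To our knowledge, no such limit has been proved before for a fourth-order geometric flow, and the general law (7) below is new.

## III. Coarse graining of an R-invariant growth equation

Surfaces are smooth, compact, oriented, embedded and without boundary. They lie in $\mathbb R^{D+1}$ or, for a periodic substrate of side $L$, in $\mathbb T_L^D\times\mathbb R$. As in MMTB, $g_{ij}$ is the metric, $b_{ij}=\hat n\cdot\partial_i\partial_j\vec r$, and $H=b^i_i$. We write $\Delta$ for the Laplace–Beltrami operator, $\nabla$ for the covariant derivative and $\nabla^2$ for the Hessian. "With high probability" means with probability tending to one as the correlation length $\delta$ tends to zero.

### A. Deterministic evolution

We consider normal velocities

$$\mathcal G=-\mu\Delta H-\operatorname{div}\vec{\mathcal J}(\vec r,\hat n,b)+P(\vec r,\hat n,b),\qquad\mu>0.\tag{3}$$

The tangent vector $\vec{\mathcal J}$ and the scalar $P$ are arbitrary polynomials in $b$, with coefficients smooth in $(\vec r,\hat n)$.

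Many terms of MMTB are affine in $b$: surface tension, pressure, external and orientational potentials, the flux terms, and gravity-driven diffusion. So is the current $\operatorname{grad}\Upsilon(n_z)$, which gives the conserved KPZ nonlinearity. The energies $\int H$ and $\int H^2$ give polynomials $P$ of degree two and three.

### B. Stochastic evolution

The growth equation is

$$d\vec r=\hat n\,\mathcal G\,dt+\circ\,d\vec W(\vec r,t).\tag{4}$$

It is read in the Stratonovich sense, so that the ordinary chain rule and R-invariance hold. The field $\vec W$ is centered and Gaussian, with

$$\langle W^\alpha(\vec r,t)W^\beta(\vec r\,',t')\rangle=\min(t,t')\,\mathsf C^{\alpha\beta}\!\left(\frac{\vec r-\vec r\,'}{\delta}\right),\qquad\Gamma=\mathsf C(0).\tag{5}$$

The function $\mathsf C$ is smooth, even and compactly supported. On a periodic substrate the covariance is periodized. Equation (5) is a smoothed version of the non-conservative noise of MMTB.

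We also allow *beam noise*, $\mathsf C=\Gamma_z\,c(x)\,\hat z\otimes\hat z$. Here $c$ is a smooth, even, compactly supported function of the lateral coordinates, with $c(0)=1$. In this case the surfaces are required to be graphs with $n_z>0$.

In units of length $\delta$ and time $\delta^4$, the noise has correlation length one and strength $\delta^2\Gamma$. Thus $\delta\to0$ is the weak-noise limit, observed on the scale $(\mu/|\Gamma|)^{1/2}$.

### C. The limiting equation

For $x$ in the plane orthogonal to $\hat n$, put $c_{\hat n}(x)=\hat n\cdot\mathsf C(x)\hat n$. Let $\mathsf Y$ be the centered Gaussian symmetric tensor on this plane with

$$\langle\mathsf Y_{ij}\mathsf Y_{lm}\rangle=\frac1{2\mu}\int\frac{k_ik_jk_lk_m}{|k|^4}\,\hat c_{\hat n}(k)\,\frac{d^Dk}{(2\pi)^D}.\tag{6}$$

Define $\bar P(\vec r,\hat n,b)=\langle P(\vec r,\hat n,b+\mathsf Y)\rangle$, and define $\bar{\mathcal J}$ in the same way. Write $\Gamma_{nn}=\hat n\cdot\Gamma\hat n$, $\Gamma^{ij}=\partial^i\vec r\cdot\Gamma\partial^j\vec r$ and $a_*=\min(1,D/2)$.

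**Theorem 1.** *Let $D\ge1$. Let $\Sigma_t$, $0\le t\le T$, be a smooth family of surfaces with normal velocity*

$$V=-\mu\Delta H-\operatorname{div}\bar{\mathcal J}+\bar P+\tfrac12\left(\Gamma^{ij}b_{ij}-\Gamma_{nn}H\right).\tag{7}$$

*Fix $0<a<1/4$. With high probability, the solution of (4) starting from $\Sigma_0$ exists on $[0,T]$ and is at all these times a normal graph over $\Sigma_t$ with $C^1$ norm at most $\delta^a$. If $P$ and $\vec{\mathcal J}$ are affine in $b$, the averaging leaves them unchanged and every $a<a_*$ is allowed.*

Equation (7) is parabolic, so every smooth initial surface has such a solution for some $T>0$. Since $\partial_i\hat n=-b_{ij}\partial^j\vec r$, the last term of (7) equals $-\operatorname{div}\vec{\mathcal J}_\Gamma$ and conserves volume. It depends neither on $\mu$ nor on the shape of $\mathsf C$.

### D. Choice of parametrization

The noise makes the curvature fluctuate by an amount of order one, however small $\delta$ is. Products of curvatures therefore cannot be dropped. We choose coordinates in which every such product arising from $\Delta H$ carries a small factor.

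Parametrize $\Sigma_t$ by a fixed manifold with points $s$. Unless they have a subscript $u$, geometric quantities now refer to $\Sigma_t$. Write nearby points as $\vec r(s,t)+\zeta\hat n(s,t)$, and replace $\zeta$ by the volume coordinate

$$\rho=\int_0^\zeta\det(1-\zeta'b)\,d\zeta'=\zeta-\tfrac12H\zeta^2+O(\zeta^3).\tag{8}$$

The volume element is then $d\rho\,dA$. Describe the random surface by $\rho=u(s,t)$ and put

$$\vec N=\operatorname{grad}\rho-u_i\operatorname{grad}s^i,\qquad u_i=\partial_iu,$$

with gradients taken in the ambient space. This vector is normal to the random surface. The slab $0<\rho-u<\epsilon$ has volume $\epsilon\,dA$ and thickness $\epsilon/|\vec N|$, so $|\vec N|=dA_u/dA$.

Expand $\vec W=\sum_\ell\vec\sigma_\ell\beta_\ell$ in independent Brownian motions, and set $B_\ell=\vec\sigma_\ell\cdot\vec N$. The chain rule gives

$$du=\left(|\vec N|\mathcal G_u+\partial_t\rho-u_i\partial_ts^i\right)dt+\sum_\ell B_\ell\circ d\beta_\ell.\tag{9}$$

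Call a tensor a *remainder* if it is a polynomial in $\nabla^2u$ whose coefficients are smooth in $(s,t,u,\nabla u)$, independent of $\delta$, and zero when $u=0$ and $\nabla u=0$.

**Lemma 1.** *There are remainders $R^{ij},R^i,R$ such that the Itô form of (9) is*

$$du=\left[-\mu\Delta^2u+\nabla_i\nabla_jR^{ij}+\nabla_iR^i+R+\nabla_if^i(\nabla^2u)+f(\nabla^2u)\right]dt+\sum_\ell B_\ell\,d\beta_\ell,\tag{10}$$

*where $f(Y)=P(\vec r,\hat n,b+Y)-\bar P$ and $f^i(Y)=\bar{\mathcal J}^i-\mathcal J^i(\vec r,\hat n,b+Y)$.*

*Proof.* The Itô correction is $\frac12\sum_\ell(B_\ell\partial_\rho B_\ell-\sigma_\ell^iD_iB_\ell)$. Here $\sigma^i_\ell=\vec\sigma_\ell\cdot\operatorname{grad}s^i$, and $D_i$ is the total derivative along the random surface. Because $\mathsf C$ is even, $\sum_\ell\sigma_\ell^\alpha\partial_\gamma\sigma_\ell^\beta=0$. The correction is therefore

$$I=\tfrac12\left[\vec N\cdot\Gamma\,\partial_\rho\vec N-\operatorname{grad}s^i\cdot\Gamma\,D_i\vec N\right].$$

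It is independent of $\delta$ and affine in $\nabla^2u$. For $u\equiv0$ we have $\vec N=\hat n$ and $D_i\vec N=-b_{ij}\partial^j\vec r$, while (8) gives $\partial_\rho\vec N=-H\hat n$. Hence

$$I=\tfrac12(\Gamma^{ij}b_{ij}-\Gamma_{nn}H)+\tfrac12\Gamma^{ij}\nabla_i\nabla_ju+\text{remainder}.$$

The middle term is the divergence of a remainder plus a remainder.

Next put $A^{ij}=|\vec N|g_u^{ij}$. Then

$$|\vec N|\Delta_uH_u=\nabla_i\nabla_j(A^{ij}H_u)-\nabla_i\left(H_u\nabla_jA^{ij}\right).$$

The metric $(g_u)_{ij}=[(1-\zeta b)^2]_{ij}+D_i\zeta D_j\zeta$ reduces to $g_{ij}+u_iu_j$ wherever $u=0$. At $(u,\nabla u)=0$ it follows that $A^{ij}=g^{ij}$ and $\partial A^{ij}/\partial u_l=0$. Thus $\nabla_jA^{ij}$ is a remainder.

The tensor $b_u$ is affine in $\nabla^2u$ and equals $b+\nabla^2u$ at $(u,\nabla u)=0$. So $A^{ij}H_u-g^{ij}(H+\Delta u)$ is a remainder as well. For the same reason $|\vec N|P_u=\bar P+f(\nabla^2u)$ and $|\vec N|\mathcal J_u^i=\bar{\mathcal J}^i-f^i(\nabla^2u)$, up to remainders. Also $|\vec N|\operatorname{div}_u\vec{\mathcal J}_u=\nabla_i(|\vec N|\mathcal J_u^i)$.

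Finally, $\partial_t\rho-u_i\partial_ts^i$ equals $-V$ plus a remainder. The remaining terms independent of $u$ cancel by (7). ∎

Three things remain to be shown. The stochastic integral in (10) contributes little to $u$ and $\nabla u$ (Appendix B). The terms $f$ and $f^i$ average out (Appendix C). The remainders do not amplify these errors (Appendix D).

### E. Examples

#### 1. Beam and vapor

Take pure surface diffusion and $\Gamma=\operatorname{diag}(\Gamma_\parallel,\dots,\Gamma_\parallel,\Gamma_z)$. In the Monge form, with $g=1+|\nabla h|^2$, Eq. (7) reads

$$\partial_th=-\mu\sqrt g\,\Delta H+\frac{\Gamma_\parallel-\Gamma_z}{2}\,\nabla\cdot\frac{\nabla h}{1+|\nabla h|^2}.\tag{11}$$

For an isotropic vapor the new term vanishes. For a collimated beam, $\Gamma_z>\Gamma_\parallel$, it is an uphill current. It has exactly the form used to model step-edge barriers (Hunt *et al.*, 1994; Li and Liu, 2003), although no barrier is present.

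Apply Theorem 1 to the initial height $\epsilon\cos(k\cdot x)$, and then let $\epsilon\to0$. The mode grows at the rate

$$\omega_k=\tfrac12(\Gamma_z-\Gamma_\parallel)|k|^2-\mu|k|^4,\tag{12}$$

whereas (2) predicts $-\mu|k|^4$. The truncation therefore fails in every dimension. This includes $D>2$, where power counting about (2) classifies the nonlinearities of surface diffusion as irrelevant. By (1), the induced current vanishes for all orientations if and only if $\Gamma$ is a multiple of the identity.

#### 2. Oblique incidence

Let $D=2$ and $\Gamma=\Gamma_0\,\hat e\otimes\hat e$, with $\hat e$ in the $xz$ plane at an angle $\phi$ from $\hat z$. The linear part of the new term is

$$-\tfrac12\Gamma_0\left(\cos2\phi\;\partial_x^2h+\cos^2\!\phi\;\partial_y^2h\right).$$

Long waves along $x$ are stable for $\phi>\pi/4$. Long waves along $y$ are unstable for every $\phi<\pi/2$.

#### 3. Curvature energy

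Equation (6) gives $\langle(\operatorname{tr}\mathsf Y)^2\rangle=\langle|\mathsf Y|^2\rangle=\Gamma_{nn}/2\mu$. The term $\kappa_1(H^2-|b|^2)$, which MMTB derived from an energy linear in $H$, is therefore unchanged by the averaging for every noise.

The bending energy $\kappa_2\int H^2$ corresponds to $\mu=2\kappa_2$ and $P=\kappa_2(H^3-2H|b|^2)$. For isotropic noise with $\Gamma=\Gamma_0\mathbb 1$ we have $\langle\mathsf Y_{ij}\operatorname{tr}\mathsf Y\rangle=\Gamma_0g_{ij}/(2\mu D)$, and so

$$\bar P=P+\frac{\Gamma_0}{4}\left(1-\frac4D\right)H.$$

Here even an isotropic noise generates a surface tension, which is negative for $D<4$.

### F. Growth from a flat substrate

A plane solves (11), so Theorem 1 alone does not describe how a flat film becomes unstable. Take pure surface diffusion with beam noise on $\mathbb T_L^D$. The height obeys

$$dh=-\mu\sqrt g\,\Delta H\,dt+dW,\qquad h(0)=0.\tag{13}$$

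Let $h_{\rm lin}$ be driven by the same noise:

$$dh_{\rm lin}=\mathcal Lh_{\rm lin}\,dt+dW,\qquad\mathcal L=-\mu\Delta_0^2-\tfrac12\Gamma_z\Delta_0,\qquad h_{\rm lin}(0)=0.\tag{14}$$

Assume $L>2\pi(2\mu/\Gamma_z)^{1/2}$. The largest eigenvalue $\omega$ of $\mathcal L$ is then positive.

**Theorem 2.** *Let $D\le3$, $0<\alpha<D/(2\omega)$ and $0<q<\min(1/2,\,D/2-\alpha\omega)$. With high probability, $h$ exists up to time $\alpha\ln(1/\delta)$, and throughout this interval*

$$\|h(t)-h_{\rm lin}(t)\|_{C^2}\le\delta^{D/2+q}e^{\omega t}.$$

Suppose $\int c>0$. Each fixed Fourier mode of $W$ then has size $\delta^{D/2}$, so the error is smaller than the fluctuations. Two consequences follow.

* On bounded time intervals, the Fourier modes of $\delta^{-D/2}h$ converge in law to those of (14) with white noise of strength $\Gamma_z\int c$.
* At $t=\alpha\ln(1/\delta)$ the interface width is $\delta^{D/2-\alpha\omega+o(1)}$ in probability. Under (2) it would remain of order $\delta^{D/2}$.

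The proof, in Appendix E, starts from the identity

$$\sqrt g\,\Delta H=\partial_i\partial_j\left(\sqrt g\,g^{ij}H\right)+\partial_i\left(H^2\partial_ih\right).\tag{15}$$

It follows from $\partial_j(\sqrt g\,g^{ij})=\sqrt g\,\Delta x^i=-H\partial_ih$. On a nearly flat surface the noise maintains $\mu\langle H^2\rangle\simeq\Gamma_z/2$, and the last term of (15) becomes the Laplacian in (14). This obtains the coefficient by a second route, in which no Itô correction appears.

## IV. Discussion

The geometric mechanisms of MMTB do not simply add under coarse graining. The noise modifies the drift, and (7) gives the complete modification in the weak-noise limit.

The induced terms are proportional to the noise covariance at coincident points. Dimensional regularization, which MMTB use in their treatment of equilibrium, sets that quantity to zero. At a physical cutoff it is positive, and it fixes the length $(\mu/|\Gamma|)^{1/2}$ beyond which the truncated equation is unreliable.

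The results have definite limits. The proof needs $\mu>0$, so it does not cover the second-order R-invariant KPZ equation. It does not treat conservative noise or laws outside (3). Theorem 1 holds while the limiting surface is smooth, and we do not claim that the exponent $1/4$ is optimal. Theorem 2 reaches amplitudes equal to an arbitrarily small power of $\delta$, but does not describe the subsequent coarsening.

## Appendix A: Existence and linear estimates

The symbol $\lesssim$ denotes an inequality up to a constant independent of $\delta$.

**Existence.** Let $\Phi_t$ be the stochastic flow of smooth diffeomorphisms generated by $\vec W$ (Kunita, 1990). The standard substitution $\vec r=\Phi_t(\vec r_0)$ turns (4) into $\partial_t\vec r_0=(D\Phi_t)^{-1}\hat n\mathcal G$. For a graph over a fixed nearby surface this is a scalar quasilinear parabolic equation of order four. Its coefficients are smooth in space and Hölder continuous in time.

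Such an equation has a unique local solution, smooth in space. It continues while it stays bounded in $C^5$ and inside the coordinate neighborhood (Lunardi, 1995, Chap. 8). Uniqueness makes it adapted, and the Itô–Wentzell formula justifies (9).

**Linear estimates.** Let $U(t,t')$ be the evolution operator of $\partial_t+\mu\Delta^2$ for the metric of $\Sigma_t$. Let $K$ be its kernel and $r=t-t'$. We use the following classical facts (Eidelman, 1969; Solonnikov, 1965; Lunardi, 1995):

$$|\nabla_s^j\nabla_{s'}^{j'}K|\lesssim r^{-(D+j+j')/4}\exp\left[-c_0\left(d(s,s')/r^{1/4}\right)^{4/3}\right],\tag{A1}$$

$$\|U\varphi\|_{C^\gamma}\lesssim r^{-(\gamma-\gamma')/4}\|\varphi\|_{C^{\gamma'}},\qquad0\le\gamma'\le\gamma.\tag{A2}$$

In geodesic coordinates at $s$, the difference between $\nabla_s^2K$ and its Euclidean counterpart obeys (A1) with an extra factor $r^{1/4}$. This is the usual parametrix estimate.

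If $\partial_tw+\mu\Delta^2w=F$ and $w(0)=0$, then

$$\sup_t\|w\|_{C^{\gamma+4}}\lesssim\sup_t\|F\|_{C^\gamma},\qquad\|w\|_{L^p_tW^{2,p}}\lesssim\|F\|_{L^p_tW^{-2,p}}\tag{A3}$$

for noninteger $\gamma>-2$ and $1<p<\infty$. For $\gamma<0$, $C^\gamma$ denotes $B^\gamma_{\infty,\infty}$. The negative-order cases follow by applying the usual estimates to $(1-\Delta)^{-1}w$.

**Weighted estimates.** We take $a=1/4$ in general, and any $0<a<a_*$ in the affine case. Set

$$\Lambda=\sqrt{\ln(1/\delta)},\qquad\theta(t)=\delta^ae^{\Lambda t},\qquad[w]_j=\sup_t\frac{\|w(t)\|_{C^j}}{\theta(t)}.$$

Since $\theta(T)=\delta^{a-o(1)}$, it suffices for Theorem 1 to prove $\|u\|_{C^1}\le\theta$.

Let $F$ be a $j'$-fold divergence of a tensor $\varphi$. On any interval $[0,t_1]\subset[0,T]$, with space-time $L^p$ norms,

$$[w]_j\lesssim\Lambda^{-1/8}\|\varphi/\theta\|_{L^p}\qquad\text{if }j+j'\le3,\quad p=2(D+4),\tag{A4}$$

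$$\|\nabla^2w/\theta\|_{L^p}\lesssim\|\varphi/\theta\|_{L^p}\qquad\text{if }j'\le2,\quad1<p<\infty.\tag{A5}$$

For (A4), the bound (A1) gives the factor $r^{-3/4-D/4p}$ from $L^p$ to $C^j$. Hölder's inequality in time, with the weight $e^{-\Lambda r}$, then gives $\Lambda^{-1/4+(D+4)/4p}$. For (A5), write the decreasing weight $\theta^{-p}$ as a positive superposition of indicators of intervals $[0,t']$, and apply (A3) on each.

## Appendix B: The fluctuating part

Write $u=z+w$, where

$$z(t)=\sum_\ell\int_0^tU(t,t')B_\ell\,d\beta_\ell.$$

This is the familiar splitting of Da Prato and Debussche (2003). Define

$$|\varphi|_\delta=\|\varphi\|_\infty+\delta^{7/2}\|\varphi\|_{C^{7/2}}.$$

This is equivalent to the $C^{7/2}$ norm with lengths measured in units of $\delta$. It is an algebra norm uniformly in $\delta$, and it controls $\delta^\gamma\|\varphi\|_{C^\gamma}$ for $0\le\gamma\le7/2$.

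Let $m$ bound the degrees of all polynomials in (10). Fix $0<\varepsilon<\min\{a/(m+1),\,a_*-a\}$. Let $t_*$ be the first time at which one of the inequalities

$$\|u\|_{C^1}<\theta(t),\qquad|\nabla^2z|_\delta<\delta^{-\varepsilon},\qquad|\nabla^2w|_\delta<1\tag{B1}$$

fails, with $t_*=T$ if none does. By Appendix A the solution exists up to $t_*$. Until then

$$\delta^j\|\nabla^{j+1}u\|_\infty\lesssim\theta\quad(0\le j\le4),\qquad|u|_\delta+|\nabla u|_\delta\lesssim\theta.\tag{B2}$$

After $t_*$ we evaluate $B_\ell$ at $u\equiv0$. This defines $z$ on all of $[0,T]$.

**Lemma 2.** *Every moment of $\nabla^2z(s,t)$ is bounded uniformly in $s,t,\delta$. With high probability,*

$$\sup_t\|z\|_{C^1}\le\delta^{a_*-\varepsilon},\qquad\sup_t|\nabla^2z|_\delta\le\delta^{-\varepsilon/2}.$$

*Proof.* Regard $B=(B_\ell)$ as an $\ell^2$-valued function. If $\vec X(s)$ is the point of the random surface above $s$, its Gram kernel is

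$$Q(s,s')=\sum_\ell B_\ell(s)B_\ell(s')=\vec N(s)\cdot\mathsf C\!\left(\frac{\vec X(s)-\vec X(s')}{\delta}\right)\vec N(s').\tag{B3}$$

It is bounded and vanishes unless $d(s,s')\lesssim\delta$. For beam noise this uses $n_z>0$. By (B2), $\|B\|_{C^j}\lesssim\delta^{-j}$ for $j\le4$.

For $r\le\delta^4$, apply (A2) to the scalar product of $B$ with each unit vector of $\ell^2$. For $r\ge\delta^4$, Schur's test gives $|\nabla^jUB|^2\lesssim\delta^D\|\nabla^jK\|_{L^2}^2$. With interpolation, these yield

$$\|UB\|_{C^\gamma}^2\lesssim\begin{cases}\delta^{-2\gamma}\,(r/\delta^4)^{-(\gamma-4)_+/2},&r\le\delta^4,\\ \delta^D\,r^{-D/4-\gamma/2},&r\ge\delta^4.\end{cases}\tag{B4}$$

The integral over $r\in[0,T]$ is $O(\delta^{2a_*}\ln(1/\delta))$ for $\gamma=1$, and $O(\delta^{4-2\gamma})$ for $2\le\gamma<6$. By the Burkholder–Davis–Gundy inequality, the square roots of these bounds control all $L^p$ norms of the corresponding derivatives and difference quotients of $z$ at a fixed point.

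The equation for $U$ and (B4) give the same bounds for time increments, with $|t-t'|^{1/4}$ as distance. Raising $\gamma$ by $\varepsilon/4$ costs at most $\delta^{-\varepsilon/4}$. Kolmogorov's criterion at $\gamma=1,\,2,\,11/2$, followed by Markov's inequality, gives the uniform bounds. ∎

## Appendix C: Averaging of the curvature terms

In the affine case $f$ and $f^i$ are linear. The product rule then absorbs them into the remainder terms of (10), and this appendix is not needed. Otherwise $a=1/4$, and we set

$$y(t)=\int_0^tU(t,t')\left[\nabla_if^i(\nabla^2z)+f(\nabla^2z)\right]dt'.$$

**Lemma 3.** *On $[0,T]$, $[y]_2\to0$ in probability.*

*Proof.* We write $f$ for either polynomial. By construction $\langle f(\mathsf Y)\rangle=0$.

*Step 1: only the recent noise matters.* Put $\tau=\delta^2$, and fix $s$ and $t\ge\tau$. Consider the martingale

$$Y_v=\sum_\ell\int_{t-\tau}^v\nabla^2U(t,t')B_\ell(s)\,d\beta_\ell,\qquad t-\tau\le v\le t.$$

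By (B4), every $L^p$ norm of $\nabla^2z(s,t)-Y_t$ is at most of order $\delta^{D/2}\tau^{-D/8}=\delta^{D/4}\le\theta$.

*Step 2: the quadratic variation is almost deterministic.* We have

$$[Y]_t=\int_0^\tau dr\iint\nabla^2K\otimes\nabla^2K\;Q.$$

Take geodesic coordinates $x$ at $s$. Replace $K$ by the Euclidean kernel, smoothly cut off at radius $\delta^{1/3}\gg\tau^{1/4}$. By the parametrix estimate, $\nabla^2UB$ changes by $O(r^{-1/4})$. Hence $[Y]_t$ changes by $O(\tau^{1/4})$. The errors from the cutoff are smaller than any power of $\delta$.

In this ball, $\vec N$ and $\partial\vec X/\partial x$ differ by $O(\theta(t))$ from their values for the tangent plane at $(s,t)$. By (B2), the same holds for their first two derivatives in units of $\delta$. It follows from (B3) that

$$Q(x,x')-c_{\hat n}\big((x-x')/\delta\big)=O(\theta),$$

together with two scaled derivatives in each variable. The difference vanishes unless $|x-x'|\lesssim\delta$.

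Integrate by parts for $r\le\delta^4$, and use Schur's test otherwise. The difference then contributes at most a constant times

$$\theta\int_0^\infty\min\left(\delta^{-4},\,\delta^Dr^{-D/4-1}\right)dr\lesssim\theta.$$

The main term is

$$\int_0^\tau dr\int k^{\otimes4}e^{-2\mu r|k|^4}\,\delta^D\hat c_{\hat n}(\delta k)\,\frac{d^Dk}{(2\pi)^D}=M+O(\delta^{D/2}),$$

where $M$ is the covariance (6). Thus $|[Y]_t-M|\lesssim\theta(t)$ almost surely.

*Step 3: the conditional mean is small.* The function $F(Y,A)=\exp(\frac12A:\partial_Y^2)f(Y)$ is a polynomial in $Y$ and the symmetric matrix $A$. By Itô's formula, $F(Y_v,M-[Y]_v)$ is a martingale. Its initial value is $\langle f(\mathsf Y)\rangle=0$. Its final value is $f(Y_t)+O(\theta(1+|Y_t|)^m)$. If $\mathcal F_t$ is the filtration of the noise, we conclude that

$$\left|\mathbb E[f(Y_t)\mid\mathcal F_{t-\tau}]\right|\lesssim\theta(t).$$

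*Step 4: averaging in time.* Write $f(\nabla^2z)=\Xi_1+\Xi_2$. For $t\ge\tau$ take $\Xi_2=f(Y_t)-\mathbb E[f(Y_t)\mid\mathcal F_{t-\tau}]$, and for $t<\tau$ take $\Xi_1=0$.

By Steps 1 and 3, $\Xi_1/\theta$ has bounded moments. By (A4), its contribution to $[y]_2$ is $O(\Lambda^{-1/8})$ in probability.

For $\Xi_2$, divide time into intervals $I_n$ of length $\tau$. Apart from the first, the integrals over even intervals are martingale differences, and so are those over odd intervals. By Burkholder's inequality and (A1), the contribution of $\Xi_2$ to $\nabla^jy(s,t)$, $j\le2$, has $L^p$ norms bounded by a constant times

$$\left[\sum_n\Big(\int_{I_n\cap[0,t]}(t-t')^{-3/4}dt'\Big)^2\right]^{1/2}\lesssim\tau^{1/4}.$$

The first interval obeys this bound directly. For parabolic difference quotients of order $1/4$, the exponent $3/4$ becomes $13/16$ and the bound becomes $\tau^{3/16}=\delta^{3/8}$. By Kolmogorov's criterion, the supremum of the $C^2$ norm is $O(\delta^{3/8})$ in probability. This is $o(\theta)$. ∎

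## Appendix D: Proof of Theorem 1

We work on $[0,t_*]$. Write $w=w_R+w_f$, where $w_R$ is the response to the remainders in (10) and $w_f$ is the response to $f$ and $f^i$.

Put $\mathcal K=(2+|\nabla^2z|)^m$. By Lemma 2, every space-time $L^p$ norm of $\mathcal K$ with $p<\infty$ is bounded in probability. By (B1), each remainder is bounded by a constant times $\theta\mathcal K$, and

$$|f(\nabla^2u)-f(\nabla^2z)|\lesssim\mathcal K|\nabla^2w|,$$

with the same bound for $f^i$. For $p=2(D+4)$, (A4) and (A5) give

$$[w_R]_1\lesssim\Lambda^{-1/8}\|\mathcal K\|_{L^p},\qquad\|\nabla^2w_R/\theta\|_{L^{2p}}\lesssim\|\mathcal K\|_{L^{2p}},$$

$$[w_f-y]_2\lesssim\Lambda^{-1/8}\left(\|\mathcal K\|_{L^{2p}}^2+\|\mathcal K\|_{L^p}[w_f]_2\right).$$

Since $\Lambda\to\infty$, the last term can be absorbed with high probability. By Lemma 3, $[w_R]_1+[w_f]_2\to0$ in probability. Lemma 2 and $a<a_*-\varepsilon$ give $[z]_1\to0$. Hence $[u]_1\to0$ in probability.

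It remains to improve the third inequality in (B1). By (B1) and (B2), each remainder has $|\cdot|_\delta$ norm $O(\theta\delta^{-m\varepsilon})$. The terms $f(\nabla^2u)$ and $f^i(\nabla^2u)$ have norm $O(\delta^{-m\varepsilon})$. Apply the first estimate of (A3) at the orders $2+\varepsilon$ and $11/2$:

$$|\nabla^2w_R|_\delta\lesssim\theta(T)\,\delta^{-(m+1)\varepsilon},\qquad\delta^{7/2}\|w_f\|_{C^{11/2}}\lesssim\delta^{1-m\varepsilon}.$$

Both bounds tend to zero. Together with $[w_f]_2\to0$, they give $\sup_t|\nabla^2w|_\delta\to0$ in probability.

The second inequality in (B1) is improved by Lemma 2. Thus, with high probability, all three inequalities hold strictly at $t_*$. By continuity $t_*=T$. Finally, (8) shows that the normal displacement $\zeta$ has $C^1$ norm comparable to that of $u$. ∎

## Appendix E: Proof of Theorem 2

Fix a small $\varepsilon>0$. Write $A\prec A'$ if $A\le\delta^{-C\varepsilon}A'$ with high probability, uniformly for $t\le\alpha\ln(1/\delta)$, with $C$ independent of $\varepsilon$.

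By (15),

$$dh=\left[\mathcal Lh-\partial_i\partial_jS^{ij}-\partial_iS^i\right]dt+dW,$$

$$S^{ij}=\mu\left(\sqrt g\,g^{ij}H-\delta^{ij}\Delta_0h\right),\qquad S^i=\left(\mu H^2-\tfrac12\Gamma_z\right)\partial_ih.$$

The tensor $S^{ij}$ is linear in $\nabla^2h$, with coefficients that vanish to second order in $\nabla h$.

Split $h_{\rm lin}=z+y$, where $y$ contains the finitely many modes with $\omega_k\ge0$. Then $\|y\|_{C^3}\prec\delta^{D/2}e^{\omega t}$. The modes of $z$ satisfy $\omega_k\le-c_0|k|^4$. Define

$$\Theta=\mu(\Delta_0z)^2-\mu\langle(\Delta_0z)^2\rangle,\qquad\bar\Theta=\mu\langle(\Delta_0z)^2\rangle-\tfrac12\Gamma_z.$$

**Gaussian estimates.** We claim that

$$\|\nabla z\|_{C^\varepsilon}+\|\Theta\|_{C^{\varepsilon-1}}\prec\delta^{a_*},\qquad\|\nabla^2z\|_{C^\varepsilon}\prec1,\qquad\|\Theta\nabla z\|_{C^{\varepsilon-1}}\prec\delta^{2a_*},\tag{E1}$$

$$|\bar\Theta(t)|\prec\delta^{a_*}(1+t^{-1/4}).\tag{E2}$$

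If $0\le e_k\lesssim A\delta^D$ and $\sum_ke_k\lesssim A$, splitting the sum at $|k|=1/\delta$ gives

$$\sum_ke_k(1+|k|^2)^{-1+2\varepsilon}\lesssim A\,\delta^{2a_*-4\varepsilon}.\tag{E3}$$

The Fourier weights $c_k$ of the noise satisfy $c_k\lesssim\delta^D$ and $\sum c_k=\Gamma_z$, and they decay rapidly for $|k|\gg1/\delta$. The Fourier variances $v_k$ of $\Delta_0z$ satisfy $v_k\lesssim c_k$.

By Wick's theorem, the Fourier variances of $\Theta$ are $O((v*v)_k)$. So (E3) applies to $\Delta_0z$ and to $\Theta$ with $A=1$.

At a single point $\nabla z$ is independent of $\Delta_0z$. Therefore $\Theta\nabla z$ is a Wick product. Its Fourier variances are $O((v*v*v')_k)$, with $v'_k=v_k/|k|^2$. So (E3) applies to it with $A=\sum v'_k\prec\delta^{2a_*}$.

Gaussian hypercontractivity and Sobolev embedding now give (E1) in every $L^p$ norm at a fixed time. The fields are Hölder continuous in time, with norms whose moments grow polynomially in $1/\delta$. A union bound over a polynomially fine time grid makes (E1) uniform.

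For (E2), observe that

$$\mu\langle(\Delta_0z)^2\rangle=\frac12\sum_{\omega_k<0}c_k\,\frac{\mu|k|^4}{|\omega_k|}\left(1-e^{2\omega_kt}\right).$$

Since $\mu|k|^4/|\omega_k|=1+O(|k|^{-2})$, we obtain $|\bar\Theta|\lesssim(1+t^{-1/4})\sum_kc_k(1+|k|^2)^{-1/2}$. The Cauchy–Schwarz inequality and (E3) give (E2).

**The nonlinear error.** Put $w=h-h_{\rm lin}$. Work until the first time that $\|w\|_{C^{2+\varepsilon}}$ reaches $\delta^{D/2}e^{\omega t}$, and set

$$\mathcal E(t)=\delta^{a_*}+\delta^{D/2}e^{\omega t}.$$

This is bounded by a positive power of $\delta$. We have $\|\nabla h\|_{C^\varepsilon}\prec\mathcal E$, $\|\nabla^2h\|_{C^\varepsilon}\prec1$ and $|H-\Delta_0z|\prec\mathcal E$.

The solution continues during this time. Indeed, for fixed $\delta$ the product estimates give

$$\|S^{ij}\|_{C^{7/2}}+\|S^i\|_{C^{5/2}}\le C\|\nabla h\|_\infty^2\|h\|_{C^{11/2}}+C_\delta\|h\|_{C^{9/2}}.$$

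The slope is small, so (A3) and interpolation bound $\|h\|_{C^{11/2}}$ on successive unit intervals.

The bounds above give $\|S^{ij}\|_{C^\varepsilon}\prec\mathcal E^2$. Moreover,

$$S^i=\Theta\,\partial_iz+\Theta\,\partial_i(y+w)+\mu\left[H^2-(\Delta_0z)^2\right]\partial_ih+\bar\Theta\,\partial_ih.$$

Multiplication by a $C^1$ function is bounded on $C^{\varepsilon-1}$. By (E1), the first three terms therefore have $C^{\varepsilon-1}$ norm $\prec\mathcal E^2$. We treat them and $S^{ij}$ by the Schauder estimate (A3), which also holds for $\mathcal L$ on unit time intervals.

By (E2), the fourth term has $C^\varepsilon$ norm $\prec(1+t^{-1/4})\mathcal E^2$. For it we use the smoothing factor $(t-t')^{-3/4}$ and the bound $\int_0^t(t-t')^{-3/4}t'^{-1/4}dt'\lesssim1$.

For $r\ge1$, the smoothing operator $e^{r\mathcal L}$ has norm $O(e^{\omega r})$. Factors of $t$ are logarithmic and are absorbed by $\prec$. Altogether,

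$$\|w(t)\|_{C^{2+\varepsilon}}\prec\sup_{t'\le t}e^{\omega(t-t')}\mathcal E(t')^2\lesssim\delta^{D/2}e^{\omega t}\left(\delta^{2a_*-D/2}+\delta^{D/2-\alpha\omega}\right).$$

For $D\le3$ we have $2a_*-D/2\ge1/2$. If $\varepsilon$ is small enough, it follows that $\|w(t)\|_{C^{2+\varepsilon}}\le\delta^{D/2+q}e^{\omega t}$ with high probability. The threshold is therefore not reached before time $\alpha\ln(1/\delta)$. ∎

## References

Da Prato, G., and A. Debussche, 2003, Ann. Probab. **31**, 1900.

Eidelman, S. D., 1969, *Parabolic Systems* (North-Holland).

Escudero, C., 2008, Phys. Rev. Lett. **101**, 196102.

Escudero, C., and E. Korutcheva, 2012, J. Phys. A **45**, 125005.

Flandoli, F., L. Galeati and D. Luo, 2021, J. Evol. Equ. **21**, 567.

Galeati, L., 2020, Stoch. PDE: Anal. Comp. **8**, 833.

Golubović, L., and R. P. U. Karunasiri, 1991, Phys. Rev. Lett. **66**, 3156.

Hairer, M., and J. Quastel, 2018, Forum Math. Pi **6**, e3.

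Hunt, A. W., C. Orme, D. R. M. Williams, B. G. Orr and L. M. Sander, 1994, Europhys. Lett. **27**, 611.

Kong, F., H. Wang and W. Xu, 2024, arXiv:2403.06191.

Kunita, H., 1990, *Stochastic Flows and Stochastic Differential Equations* (Cambridge University Press).

Li, B., and J.-G. Liu, 2003, Eur. J. Appl. Math. **14**, 713.

Lunardi, A., 1995, *Analytic Semigroups and Optimal Regularity in Parabolic Problems* (Birkhäuser).

Marsili, M., A. Maritan, F. Toigo and J. R. Banavar, 1996, Rev. Mod. Phys. **68**, 963; arXiv:cond-mat/9606026.

Siegert, M., and M. Plischke, 1992, Phys. Rev. Lett. **68**, 2035.

Solonnikov, V. A., 1965, Proc. Steklov Inst. Math. **83**, 1.

Sun, T., and M. Plischke, 1993, Phys. Rev. Lett. **71**, 3174.

Xu, W., and S. Zhou, 2026, arXiv:2608.11695.
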